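\documentclass[11pt]{article}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\begin{center}
{\Large\bf Provable error tracing in fault-tolerant quantum circuits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A fault-tolerant circuit normally contains an error correcting block after every logical gate. Error tracing omits blocks where little error has accumulated, but existing tracing rules carry no guarantee, and the threshold theorems for transversal circuits use a constant number of blocks per gate. We prove that, for every circuit, the number of blocks per gate can be made polynomially small in the physical error rate $p$. The idea is to trace the combinations of faults that earlier blocks would fail to detect. For surface and colour codes under local stochastic circuit-level noise, this gives a polynomial-time algorithm that inserts $O(\sqrt p\,N)$ blocks into a circuit with $N$ locations and keeps the logical error exponentially small in the code distance. If faults are heralded, $O(pN)$ blocks suffice. For independent Pauli noise and codes of linear distance, tracing a conditional entropy gives $O(p\log(1/p)\,N)$ blocks. Some circuits need $\Omega(pN)$ blocks, so the second bound is optimal and the third is optimal up to the logarithm.
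\end{abstract}

\section{Introduction}

Quantum hardware is noisy, and a long computation must be carried out on encoded qubits. The standard constructions \cite{shor,agp} follow each logical gate with an error correcting block (QECC block, or simply block). A block costs much more than a transversal gate and is itself noisy. It is therefore natural to ask how many blocks a circuit needs.

Whitney et al.\ \cite{whitney} insert blocks selectively, using an estimate of the most error-prone path. Majumdar, Basu, Mukhopadhyay and Sur-Kolay \cite{source} trace an error probability along each qubit, insert a block when it passes a threshold, and report large savings on four benchmark circuits. These rules are heuristics. In Section~7 we give a circuit on which the rule of \cite{source} inserts no block and the answer is lost. The best interval between corrections has also been studied for a single encoded qubit \cite{abunada,haug}, where errors cannot spread to other logical qubits.

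To our knowledge, the strongest guarantee for general circuits is that of Zhou et al.\ \cite{zhou}. They prove that, given magic states and a decoder that treats all logical qubits jointly, one round of syndrome extraction per transversal operation suffices. Simulations show that a round can be shared by a few gates \cite{cain}; see \cite{sieberer} for a recent account. The obstacle to going further is that a fault can reach $2^m$ logical qubits in $m$ layers. If a round is placed after every $m$ layers, the usual cluster counting certifies a threshold of only $2^{-O(m)}$. This amounts to about $1/\log(1/p)$ blocks per gate.

In this paper we reduce that number to $O(\sqrt p)$ for surface and colour codes, with the same kind of noise, inputs and decoder as in \cite{zhou} (Theorem~\ref{thm:main}). For independent Pauli noise, the setting of \cite{source}, we reduce it to $O(p\log(1/p))$ (Theorem~\ref{thm:ent}). Both results use the fact that a block on one wire also gives information about other wires. Each gate adds a bounded amount of uncertainty to the whole circuit, and we insert a block only where it removes a large amount.

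Section~2 fixes the model. Section~3 gives the tracing algorithm and counts its blocks, and Section~4 makes it efficient. Section~5 proves that the resulting circuit is fault tolerant. Section~6 treats independent noise. Section~7 compares the savings with a lower bound, and Section~8 concludes.

\section{Codes, noise and fault tolerance}

\subsection{Logical circuit}

A logical circuit has $N$ \emph{locations}, listed in time order. A location is one of the following:
\begin{itemize}
\item a \emph{preparation} of $\ket0$;
\item an \emph{input}, such as a magic state, whose state the decoder is not told;
\item one of the gates $H$, $S$, CNOT, or an idle step;
\item a destructive $X$ or $Z$ measurement, whose basis may depend on earlier outcomes.
\end{itemize}
A \emph{wire} joins an output of one location to the next location. There are at most $2N$ wires.

This model is universal. A $T$ gate needs a magic state, a CNOT, a measurement and a conditional $S$. For the conditional $S$, apply a CNOT from the data to an input $S\ket+$ and measure that input. Up to a known Pauli operator, a $Z$ measurement applies $S$ and an $X$ measurement applies the identity (compare \cite{litinski}).

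\subsection{Codes}

Each logical qubit is a \emph{patch} of an $[[n,1,d]]$ CSS code. The code is described by an involution $\tau$ of $\{1,\dots,n\}$ and subsets $J_0,\dots,J_r$. Let $Z_g$ be the product of $Z$ over $J_g$, and $X_g$ the product of $X$ over $\tau J_g$. These operators generate the stabilizer for $g\ge1$, and they are the logical operators for $g=0$. We require the following logical gates:
\begin{itemize}
\item CNOT is transversal;
\item $H$ is a Hadamard on each qubit together with the exchanges $j\leftrightarrow\tau j$;
\item $S$ is a CZ on each pair $\{j,\tau j\}$, with $S$ or $S^\dagger$ on each fixed point of $\tau$.
\end{itemize}
Triangular colour codes \cite{bombin} have this form with $\tau$ the identity. The unrotated surface code has it with $\tau$ the reflection in a diagonal \cite{moussa}. A logical measurement measures every qubit of the patch in the chosen basis.

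Write a Pauli error on a patch as $\prod_j X_j^{x_j}Z_j^{z_j}$, where $j$ runs over physical qubits, and call $E_j=(x_j,z_{\tau j})\in\F^2$ its \emph{slice} $j$. Two facts follow directly from the definitions.
\begin{itemize}
\item[(a)] Each slice propagates on its own, exactly as a Pauli operator does in the logical circuit.
\item[(b)] The error flips the pair $(Z_g,X_g)$ by $\sum_{j\in J_g}E_j$.
\end{itemize}

\subsection{Noise}

A block measures all stabilizer generators of one patch once. It passes the results to the decoder and applies no physical correction. A \emph{site} is a location or an inserted block. Each logical time step has constant physical depth, enough for a gate and a block. Waiting qubits are noisy, and waiting on a wire is assigned to the next location on that wire. An input is an encoded patch followed by a noisy operation on each qubit, as is assumed for magic states in \cite{zhou}. Classical computation is exact and instantaneous.

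An \emph{elementary fault} is a non-identity Pauli operator on the qubits of one physical operation. It acts after the operation, or before it in the case of a measurement. Let $V$ be the set of elementary faults. The set $f\subseteq V$ that occurs is drawn before the run and has at most one element per operation. We consider three models.
\begin{itemize}
\item \emph{Local stochastic noise.} Any $s$ given operations are all faulty with probability at most $p^s$.
\item \emph{Heralded noise.} Faults occur only at flagged operations, and the decoder sees the flags. Any $s$ given operations are all flagged with probability at most $p^s$.
\item \emph{Independent noise.} Operations fail independently with probability at most $p$, according to a known distribution that depends only on the type of operation.
\end{itemize}

The \emph{error} of an implementation is the total variation distance between its reported outcomes and the outcomes of the logical circuit. Our decoders report each outcome from the data available at that time. This lets us treat the bases as fixed.

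\begin{lemma}\label{lem:adapt}
Suppose that for every fixed choice of bases there is a set of fault patterns, of probability at least $1-\epsilon$, for each of which the reported outcomes have the ideal distribution. Then the error is at most $\epsilon$ when the bases are chosen adaptively.
\end{lemma}
\begin{proof}
A string $b$ of outcomes determines all the bases. The adaptive run reports $b$ with the same probability as the run with those bases fixed. This is at least $1-\epsilon$ times the ideal probability of $b$. As this holds for every $b$, the distance is at most $\epsilon$.
\end{proof}

\section{Tracing undetected error in a logical circuit}

The algorithm of this section sees only the logical circuit and a threshold $K\ge60$. It does not depend on the code or on the measurement bases.

Give every site a \emph{local space}. For a location, this is the space of Pauli operators modulo phase on its output wires, or on its input wire if it is a measurement. For a block, it is the space of pairs $(u,m)\in\F^2\times\F^2$, where $u$ is an error added to the wire and $m$ is an error in the two reported bits. A local space has at most $15$ nonzero vectors. Let $W$ be the direct sum of the local spaces.

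Propagation through the circuit makes the two components $x_e,z_e$ of the error on a wire $e$ into linear functionals on $W$. A block on $e$ has two \emph{detectors}, $x_e+m_x$ and $z_e+m_z$, and it passes on the error $(x_e+u_x,\,z_e+u_z)$. A measurement has one detector, the flip of its outcome.

We maintain a mass function $\mu:W\to[0,\infty)$. The \emph{load} of a linear functional $\xi$ is
\[
A(\xi)=\sum_{v:\ \xi(v)=1}\mu(v).
\]
Clearly $A(\xi+\xi')\le A(\xi)+A(\xi')$. Two operations change $\mu$.

To \emph{open} a site, add mass $1$ to each nonzero vector of its local space. The total mass rises by at most $15$. A load rises by at most $8$, and it is unchanged if the functional does not involve that site.

To \emph{merge} on a detector $\ell$ of load $a>0$, let $\mu_0$ and $\mu_1$ be the restrictions of $\mu$ to $\ell=0$ and $\ell=1$, and set
\begin{equation}\label{eq:merge}
\mu\ \leftarrow\ \mu_0+\frac{\mu_1*\mu_1}{4a},\qquad\text{where}\quad(\mu_1*\mu_1)(v)=\sum_{v'}\mu_1(v')\,\mu_1(v+v').
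\end{equation}
If $a=0$, do nothing. The rule expresses that an error which triggers the detector stays hidden only if a second such error accompanies it.

\begin{lemma}\label{lem:merge}
A merge on $\ell$ lowers the total mass by $3a/4$, makes $A(\ell)=0$, and increases no load.
\end{lemma}
\begin{proof}
Mass $a$ is removed, and mass $a/4$ is added on vectors with $\ell=0$. For any $\xi$, let $b$ be the mass of $\mu_1$ on $\xi=1$. The load of $\xi$ loses $b$ and gains $2b(a-b)/(4a)\le b/2$.
\end{proof}

For example, suppose a CNOT copies the $X$ errors of one wire onto a second wire, so that both carry the same large load. A merge on the first wire replaces these errors by sums of two of them, and such a sum flips neither wire. One block has relieved both wires.

Algorithm~\ref{alg} uses a test that declares some functionals \emph{heavy}. A test of $\xi$ is \emph{valid} if it declares $\xi$ heavy when $A(\xi)>2K$ and does not when $A(\xi)<K$. Between these values either answer is allowed.

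\begin{algorithm}[h]
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{a logical circuit and a threshold $K\ge60$}
\Output{the wires that receive a block}
$\mu\leftarrow0$\;
\For{each location, in time order}{
 open the location\;
 \For{each of its output wires $e$}{
  test $x_e$ and $z_e$\;
  \If{one of them is heavy}{
   insert a block on $e$ and open it\;
   merge on the detector of a heavy component, then on the other detector\;
  }
 }
}
\caption{Placement of blocks}\label{alg}
\end{algorithm}

\begin{lemma}\label{lem:count}
If all tests are valid, Algorithm~\ref{alg} inserts at most $30N/K$ blocks. Every detector, including that of a measurement in either basis, has load at most $5K$ from the moment its site is opened.
\end{lemma}
\begin{proof}
We show by induction that both components of every wire entering a location have load at most $2K$. A component of an output is a sum of at most two input components and a local term. Its load is therefore at most $4K+8$, and every detector has load at most $4K+16\le5K$. Later openings and merges do not raise these loads.

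If no block is inserted on $e$, validity gives the bound $2K$. If a block is inserted, both its detectors end with load $0$. The outgoing component $x_e+u_x=(x_e+m_x)+(m_x+u_x)$ then has load at most $8$, and likewise for $z$. This completes the induction.

The locations add total mass at most $15N$. Each block adds $15$, and its first merge removes at least $3K/4$. So each block lowers the total mass by at least $3K/4-15\ge K/2$. The mass is never negative, which gives the count.
\end{proof}

\section{Tracing error by sampling}

The function $\mu$ can have exponentially large support. The loads can nevertheless be estimated quickly, because the factor $1/4$ in \eqref{eq:merge} allows a merge to be sampled without knowing $a$.

\begin{lemma}\label{lem:sample}
Algorithm~\ref{alg} can be run in expected time polynomial in $N$ and $\log(1/\eta)$, with all tests valid with probability at least $1-\eta$.
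\end{lemma}
\begin{proof}
Fix $R\ge1$. A \emph{sample} of $\mu$ is a random multiset in which the multiplicities of the vectors $v$ are independent Poisson variables of mean $R\mu(v)$. For each test we build a sample with fresh randomness, by replaying the operations performed so far.
\begin{itemize}
\item To open a site, add a Poisson number, of mean $R$, of copies of each nonzero local vector.
\item To merge on $\ell$, take out the elements with $\ell=1$. Mark each as a leader with probability $1/4$ and as a partner otherwise. Add to each leader a different, randomly chosen partner, and put these sums back. Discard the unused partners. Abort if there are too few partners.
\end{itemize}
By Poisson thinning, the leaders, the partners and the elements with $\ell=0$ are independent samples of $\mu_1/4$, $3\mu_1/4$ and $\mu_0$. In random order, the partners are independent draws from $\mu_1/a$. If this list were extended by further draws whenever it ran short, the sums would be exactly a sample of $(\mu_1/4)*(\mu_1/a)$, as \eqref{eq:merge} requires.

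The real procedure differs from this exact one only if the number $L$ of leaders exceeds the number $P$ of partners. We have $a\ge1$, because the vector that flips only the report in question still has its mass. Hence
\[
\Pr[L>P]\le\mathbb E\,3^{(L-P)/2}=e^{-(1-\sqrt3/2)Ra}\le e^{-R/8}.
\]

Declare $\xi$ heavy if more than $3KR/2$ elements have $\xi=1$. In an exact sample this number is Poisson with mean $RA(\xi)$, so by the Chernoff bound the test is invalid with probability at most $e^{-KR/16}\le e^{-R}$. There are at most $4N$ tests, each replaying at most $4N$ merges. Thus $R=O(\log(N/\eta))$ suffices. Each replay handles $O(RN)$ vectors of $O(N)$ bits in expectation.
\end{proof}

\section{Error tracing in surface and colour codes}

In this section the code family is \emph{sparse}: for $g\ge1$ the sets $J_g$ have bounded size, and each qubit lies in a bounded number of them. A block is the usual constant-depth circuit with one ancilla per generator. As in \cite{zhou}, a preparation consists of $\ket0^{\otimes n}$ and one round of stabilizer measurement. This round is part of the preparation and is not counted among the inserted blocks. We have $|V|=O(nN)$.

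We fix a placement obtained with valid tests, and we fix the measurement bases. Subsets of $V$ are treated as vectors over $\F$.

\subsection{Physical detectors}

Consider first a run without faults. A preparation reports random values $s_g$ for the $X_g$. It leaves the encoded $\ket0$ with a $Z$-type Pauli operator on it that has this syndrome. Multiplying by $Z_0$ if necessary, we may take this operator to commute with $X_0$.

By facts (a) and (b), every later stabilizer value with index $g$ is predicted by propagating the pairs $(0,s_g)$ through the logical circuit. This includes the parities over $J_g$ or $\tau J_g$ in a logical measurement. The parities for $g=0$ form a string $b$ that has the ideal distribution.

A \emph{physical detector} is a stabilizer value obtained in an inserted block or a logical measurement, plus its prediction from the reported $s_g$. Pauli faults change all reported bits linearly. So each physical detector is a linear function of $f$ alone, and the raw logical outcomes are $b+\lambda(f)$, where $\lambda$ is linear and $b$ is independent of $f$.

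Push an elementary fault $i$ to the end of its site, or to the start for a measurement. It becomes an error with slices $E_j$, together with flips of some reports. For $g\ge1$ define a vector $\pi_g(i)$ in the local space of that site.
\begin{itemize}
\item At a gate, idle step, input or measurement, it is $\sum_{j\in J_g}E_j$ on each patch.
\item At a preparation, it is $\sum_{j\in J_g}E_j+(0,\phi_g)$, where $\phi_g$ is the flip of the reported $s_g$.
\item At a block, $u=\sum_{j\in J_g}E_j$, and $m$ is the pair of flips of the reports of $(Z_g,X_g)$.
\end{itemize}
Extend $\pi_g$ linearly. By (a) and (b), the physical detectors are exactly the functions $\ell\circ\pi_g$, where $g\ge1$ and $\ell$ is a detector of Section~3.

Let $V_g=\{i\in V:\pi_g(i)\ne0\}$. Sparsity and constant depth give two constants $w$ and $\Delta$ that depend only on the code family and its gadgets. Each site contains at most $w$ elements of each $V_g$, and each elementary fault affects at most $\Delta$ slices. Put
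\[
\theta=\frac1{10wK}.
\]

\subsection{Counting undetected sets of faults}

Fix a measurement, and in this subsection ignore all later sites and their faults. List the detectors as $\ell_1,\ell_2,\dots$, first those of the blocks in the order in which they were merged, then those of the measurements.

Let $\mu^{(0)}$ be the result of opening all the sites, and obtain $\mu^{(t)}$ from $\mu^{(t-1)}$ by merging on $\ell_t$. A detector vanishes on the local spaces of later sites, so opening those sites early changes no merge. By Lemmas~\ref{lem:merge} and~\ref{lem:count}, the load $a_t$ of $\ell_t$ under $\mu^{(t-1)}$ is at most $5K$.

Let $\cM_{g,t}$ be the family of minimal nonempty subsets of $V_g$ on which $\ell_1\pi_g,\dots,\ell_t\pi_g$ vanish. We use repeatedly that a set on which given linear functionals vanish is a disjoint union of minimal such sets: remove a minimal one and continue with the rest.

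\begin{lemma}\label{lem:one}
For all $g\ge1$ and $t\ge1$,
\[
\sum_{c\in\cM_{g,t-1},\ \ell_t(\pi_gc)=1}\theta^{|c|}\ \le\ \frac12 .
\]
\end{lemma}
\begin{proof}
Let $\nu^{(t)}(v)$ be the sum of $\theta^{|c|}$ over $c\in\cM_{g,t}$ with $\pi_gc=v$. We claim that $\nu^{(t)}\le w\theta\,\mu^{(t)}$ pointwise. For $t=0$ the minimal sets are singletons, and the claim follows from the definition of $w$.

Let $c\in\cM_{g,t}$, and write it as a disjoint union of members of $\cM_{g,t-1}$. If $\ell_t\pi_g$ vanishes on one of them, minimality forces $c$ to equal that member. Otherwise there are at least two members, $\ell_t\pi_g$ vanishes on the union of any two, and minimality forces $c$ to be such a union. With subscripts denoting restriction to $\ell_t=0$ and $\ell_t=1$, we obtain
\[
\nu^{(t)}\le\nu^{(t-1)}_0+\tfrac12\,\nu^{(t-1)}_1*\nu^{(t-1)}_1
\le w\theta\Big(\mu^{(t-1)}_0+\frac{w\theta}2\,\mu^{(t-1)}_1*\mu^{(t-1)}_1\Big).
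\]
Since $w\theta/2=1/(20K)\le1/(4a_t)$, the right side is at most $w\theta\,\mu^{(t)}$. This proves the claim. The sum in the lemma is therefore at most $w\theta a_t\le1/2$.
\end{proof}

Call a set of faults \emph{undetected} if all physical detectors vanish on it. To count such sets we adapt the cluster growth of Dumer, Kovalev and Pryadko \cite{dkp}. They add one fault at a time, which requires detectors of bounded weight. We add a whole member of $\cM_{g,t-1}$ at a time, so that the weights of the detectors play no role.

\begin{lemma}\label{lem:all}
The sum of $\theta^{|c|}$ over all minimal nonempty undetected sets $c$ is at most $|V|$.
\end{lemma}
\begin{proof}
Grow a set $Y$, starting from one elementary fault. If $Y$ is undetected, stop. Otherwise take the least $g$ for which some $\ell_t(\pi_gY)$ equals $1$, and then the least such $t$. Adjoin any member of $\cM_{g,t-1}$ that is disjoint from $Y$ and on which $\ell_t\pi_g=1$.

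Every minimal undetected $c$ can be grown in this way. Indeed, a nonempty proper subset $Y$ of $c$ is detected, so it determines $g$ and $t$. On $(c\setminus Y)\cap V_g$ the functionals $\ell_1\pi_g,\dots,\ell_{t-1}\pi_g$ vanish and $\ell_t\pi_g$ equals $1$. This set is thus a disjoint union of members of $\cM_{g,t-1}$, and one of them is a permitted next step inside $c$.

Give a growth sequence the weight $\theta^{|Y|}$ of its last set. By Lemma~\ref{lem:one}, the sequences with $s$ steps have total weight at most $\theta|V|2^{-s}$. Summing over $s\ge0$ gives $2\theta|V|\le|V|$.
\end{proof}

\subsection{Decoding}

Since preparations use a single round, only certain parities of outcomes can be decoded, and only those are needed. Here we follow \cite{zhou,cainfast,serra}. Let $M_{k\beta}=1$ if, in the logical circuit, a $Z$ just after preparation $\beta$ flips the $k$-th outcome, and $M_{k\beta}=0$ otherwise. The decoder reports the $k$-th outcome $\hat b_k$ as follows.
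\begin{itemize}
\item If row $k$ of $M$ is linearly independent of the earlier rows, $\hat b_k$ is a fair coin.
\item Otherwise fix a vector $y^{(k)}$ with $(y^{(k)})^TM=0$ whose last nonzero entry is the $k$-th. Find a smallest set $\hat f_k$ of elementary faults that reproduces the physical detectors so far. Choose $\hat b_k$ so that
\[
y^{(k)}\cdot\hat b=y^{(k)}\cdot\big(\text{raw outcomes}+\lambda(\hat f_k)\big).
\]
\end{itemize}
For heralded noise, $\hat f_k$ is instead any set of faults at flagged operations that reproduces the detectors. It is found by Gaussian elimination.

\begin{theorem}\label{thm:main}
For any logical circuit with $N$ locations and any $K\ge60$, Algorithm~\ref{alg} runs in expected time polynomial in $N$ and $\log(1/\eta)$. With probability at least $1-\eta$ it inserts at most $30N/K$ blocks, and for every sparse code of Section~2.2 the resulting circuit has error at most
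\[
N|V|\,\gamma^{\,d/\Delta},\qquad
\gamma=\begin{cases}20wK\sqrt p&\text{for local stochastic noise,}\\ 10wKp&\text{for heralded noise,}\end{cases}
\]
provided $\gamma\le1$. In particular, for $p$ below a constant, error $O(nN^2\,2^{-d/\Delta})$ is achieved with $O(\sqrt p\,N)$ blocks for local stochastic noise and with $O(pN)$ blocks for heralded noise.
\end{theorem}
\begin{proof}
The count and the running time are Lemmas~\ref{lem:count} and~\ref{lem:sample}. Call $f$ \emph{good} if $y^{(k)}\cdot\lambda(f+\hat f_k)=0$ whenever $y^{(k)}$ is defined.

\emph{Good patterns give the ideal distribution.} The vectors $y^{(k)}$ form a basis of the left kernel of $M$. For good $f$ the decoder enforces $y^{(k)}\cdot\hat b=y^{(k)}\cdot b$ and tosses coins for the free coordinates. So $\hat b$ is uniform on $b+\operatorname{im}M$. Because $Z\ket0=\ket0$, the ideal distribution is invariant under shifts by $\operatorname{im}M$. Hence $\hat b$ has the ideal distribution.

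\emph{Small undetected sets are harmless.} Fix $k$, write $y=y^{(k)}$, and ignore the sites after measurement $k$. Let $c$ be undetected with $|c|<d/\Delta$. Let $e_{ij}$ be the flip that $c$ causes in slice $j$ of measurement $i$, and $\phi_{\beta g}$ the flip it causes in $s_g$ at preparation $\beta$. The detectors of measurement $i\le k$ give
\[
\sum_{j\in J_g}e_{ij}+\sum_\beta M_{i\beta}\phi_{\beta g}=0\qquad(g\ge1).
\]
Multiply by $y_i$ and sum over $i$. The second term disappears, so the word $\big(\sum_iy_ie_{ij}\big)_j$ has even overlap with every $J_g$, $g\ge1$. Its weight is at most $\Delta|c|<d$, so it also has even overlap with $J_0$. This says that $y\cdot\lambda(c)=0$.

\emph{Large undetected sets are unlikely.} Split $f+\hat f_k$ into disjoint minimal undetected sets. If $y\cdot\lambda(f+\hat f_k)\neq0$, one of them, $c$, has $|c|\ge d/\Delta$. As in \cite{dklp}, at least half of $c$ lies in $f$, since otherwise $\hat f_k+c$ would be a smaller solution. For a given $c$ and local stochastic noise, this has probability at most $2^{|c|}p^{|c|/2}=(\gamma\theta)^{|c|}$.

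For heralded noise, first replace the elements of $f+\hat f_k$ at each operation by their product, which changes neither the detectors nor $\lambda$. Then $c$ lies on $|c|$ distinct flagged operations. This has probability at most $p^{|c|}=(\gamma\theta)^{|c|}$.

In both cases Lemma~\ref{lem:all} bounds the failure probability at measurement $k$ by $|V|\gamma^{d/\Delta}$. A union bound over $k$ and Lemma~\ref{lem:adapt} give the stated error. For the last sentence of the theorem, choose $K$ so that $\gamma=1/2$.
\end{proof}

\section{Error tracing under independent noise}

When the noise is independent and known, we can remove the square root. We use codes whose syndrome reveals the error in every slice, and we keep the slices statistically independent.

\subsection{Ancillas from a concatenated code}

Independent slices require encoded ancillas with independent errors. This is sometimes assumed \cite{eastin}. We derive it from two known results on the level-$k$ concatenated Steane code, which hold for $p$ below a constant.
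\begin{itemize}
\item An extended rectangle, meaning a gadget with the corrections before and after it, has size $2^{O(k)}$. It is bad with probability at most $(p/p_0)^{2^k}$ for a constant $p_0$. If it is not bad, ideal decoders after it can be moved to just after its leading corrections, and the gadget becomes the ideal operation \cite{agp}.
\item There is a circuit of size $2^{O(k)}$ that converts a level-$k$ qubit, after a correction, to a physical qubit. It acts as the ideal decoder except with probability $O(p)$, uniformly in $k$ \cite{cmh,cfg}.
\end{itemize}
Decoding an entangled state directly may leave correlated errors \cite{cmh}. We avoid this by teleporting through half-decoded Bell pairs, which reverses Knill's method of state injection \cite{knill}.

\begin{lemma}\label{lem:anc}
Let $\psi$ be an $n$-qubit state prepared by a Clifford+$T$ circuit of size $\mathrm{poly}(n)$, and let $0<\epsilon\le p$. There is a circuit of size $\mathrm{poly}(n,\log(1/\epsilon))$ whose output under independent noise, up to a known Pauli operator, is within trace distance $\epsilon$ of $\mathcal N^{\otimes n}(\psi)$. Here $\mathcal N$ is a known one-qubit Pauli channel with error probability $O(p)$.
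\end{lemma}
\begin{proof}
Prepare $\psi$ at level $k$. In $n$ identical circuits on disjoint qubits, prepare level-$k$ Bell pairs. Make a level-$k$ Bell measurement between qubit $j$ of $\psi$ and the first half of pair $j$. The second half is kept under correction meanwhile and is then converted to a physical qubit. The teleportation corrections are recorded classically. Choose $k$, with $2^k=O(\log(n/\epsilon))$, so that some extended rectangle is bad with probability at most $\epsilon$.

Imagine an ideal decoder on the first half of each pair, after its last correction before the Bell measurement. The $n$ pair circuits have not interacted, and their faults are independent. So they produce a product state $\sigma^{\otimes n}$. By the two results above, $\sigma$ has fidelity $1-O(p)$ with a Bell pair.

Whenever no extended rectangle is bad, the real circuit has the same output as ideal teleportation of $\psi$ through these decoded pairs. The averaged outputs therefore differ by at most $\epsilon$. Teleportation through $\sigma$ is the Pauli channel whose probabilities are the overlaps of $\sigma$ with the four Bell states \cite{bowen}. We take this channel as $\mathcal N$.
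\end{proof}

\subsection{Tracing of entropy}

For large $n\equiv7\pmod8$ there are doubly even self-dual binary codes of length $n+1$ and distance greater than $n/10+1$ \cite{mst}. Puncture one to get a code $C$ of length $n$. Let $J_1,\dots,J_r$ be a basis of $C^\perp$, let $J_0=\{1,\dots,n\}$, and let $\tau$ be the identity. This is a code of the form in Section~2.2. Every nonzero word with zero syndrome lies in $C$ and has weight above $n/10$. So a word of weight at most $n/20$ is determined by its syndrome.

A block is now Steane's syndrome extraction \cite{steane}, which uses two encoded ancillas and transversal operations. The ancillas, the preparations and the inputs (stabilizer or magic states) all come from Lemma~\ref{lem:anc}, timed to arrive when needed.

We trace the entropy of the error on a wire, conditioned on what the earlier blocks reveal. The chain rule and successive decoding are used as in Ar\i kan's source polarization \cite{arikan}, with the given circuit in place of the polar transform.

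\begin{theorem}\label{thm:ent}
Let the noise be independent, with $p$ below a constant. For every logical circuit with $N$ locations there is a placement of $O(p\log(1/p)\,N)$ blocks, and a decoder, with error $O(Ne^{-n/800})$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:anc} with $\epsilon=\min(p,e^{-n/800})$. At a cost of $O(N\epsilon)$ in the error, we may assume that all encoded states arrive with exactly independent errors. Every other operation is transversal, so the slices are independent and identically distributed.

In one slice, each site contributes an independent vector of its local space, which is nonzero with probability $O(p)$. Its entropy in bits is at most some $h=O(p\log(1/p))$. Let $\delta=1/120$, and let $p$ be small enough that $h\le\delta/2$.

\emph{Placement.} Work in one slice, and let $E_e=(x_e,z_e)$. The \emph{observation} of a block on $e$ is $E_e+m$. Go through the wires in time order, with $Y$ denoting the observations of the blocks inserted so far. Insert a block on $e$ exactly when $H(E_e\mid Y)>\delta$.

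\emph{Count.} Suppose $B$ blocks are inserted. At each of them $m$ is independent of $(E_e,Y)$, so $H(E_e+m\mid Y)\ge H(E_e\mid Y)>\delta$. The observations are functions of the vectors at $N+B$ sites. The chain rule gives $B\delta\le(N+B)h$, and hence $B\le2Nh/\delta$.

\emph{Entropies stay small.} By induction, every wire entering a location has entropy at most $\delta$ given the observations so far. If it has no block, this is the placement rule. After a block, the outgoing error differs from the observation by $u+m$, which has entropy at most $h$. It follows that an output of a location has conditional entropy at most $2\delta+h$. Each observation, and the error at each measurement, then has entropy at most $2\delta+2h\le1/40$ given the earlier observations.

For any distribution $P$ we have $1-\max P\le-\log_2\max P\le H(P)$. So the most likely value of such a variable, given the earlier observations, is wrong with probability at most $1/40$.

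\emph{Decoding.} Suppose the decoder knows all earlier observations in all slices. At the next block it predicts the most likely observation in each slice. The block reports the syndromes of the two binary words formed by the true observations. If at most $n/20$ predictions are wrong, these syndromes determine the true observations in every slice, and the induction continues. At a measurement, the same method finds the error in the measured word and so corrects the outcome.

The first failure can occur only where more than $n/20$ of the predictions made from the \emph{true} earlier observations are wrong. These predictions are independent across slices. By Hoeffding's inequality, the event has probability at most $e^{-2n/40^2}=e^{-n/800}$ at each block or measurement. A union bound and Lemma~\ref{lem:adapt} finish the proof.
\end{proof}

\section{Savings and their limits}

We first show that no method can do better than $\Omega(pN)$ on all circuits. The proof is the usual cleaning argument \cite{bt}.

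\begin{lemma}\label{lem:lower}
Let an input $\ket0$ or $\ket1$, chosen at random, idle for $N$ steps before a $Z$ measurement. Suppose that in each step each physical qubit independently receives a uniformly random Pauli operator with probability $p$, heralded or not. For any code of Section~2.2, a placement that recovers the input with failure probability below $1/4$ has at least $pN-1$ blocks.
\end{lemma}
\begin{proof}
With fewer blocks, some stretch of at least $1/p$ steps has none. In that stretch each qubit is randomized with probability at least $1-1/e>1/2$. The noise thus includes a uniformly random Pauli operator on a uniformly random set $U$ of qubits. If $U$ supports a logical $X$, the two inputs become indistinguishable.

If $U$ supports no logical $X$, then the restriction of $J_0$ to $U$ is a sum of restrictions of the $J_g$ with $g\ge1$. So the complement $U^c$ supports a logical $Z$, and $\tau U^c$ supports a logical $X$. The map $U\mapsto\tau U^c$ is a bijection, so at least half of all sets support a logical $X$. The failure probability is at least $1/4$.
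\end{proof}

Table~\ref{tab} collects the bounds.

\begin{table}[h]
\centering
\caption{Blocks per location, in the worst case over circuits}\label{tab}
\begin{tabular}{|l|l|l|c|}
\hline
Result & Noise & Codes & Blocks per location\\
\hline
Zhou et al.\ \cite{zhou} & local stochastic & CSS LDPC & $1$\\
Theorem~\ref{thm:main} & local stochastic & surface, colour & $O(\sqrt p)$\\
Theorem~\ref{thm:main} & heralded & surface, colour & $O(p)$\\
Theorem~\ref{thm:ent} & independent & linear distance & $O(p\log(1/p))$\\
Lemma~\ref{lem:lower} & each of the three & any in Section~2.2 & $\Omega(p)$\\
\hline
\end{tabular}
\end{table}

\begin{itemize}
\item The rule of \cite{source} keeps the larger of the two incoming error probabilities at a two-qubit gate, and this can fail. Take $2^m$ inputs in random basis states and add them with a CNOT tree of depth $m$. Measure the root in the $Z$ basis and the others in the $X$ basis. Let each physical input qubit be flipped independently with probability $p$, and take the least $m$ with $2^m\ge\ln(10n)/(2p)$. The traced probability is $O(mp)$, so for a fixed code and threshold no block is inserted when $p$ is small. Yet the bits of the root are flipped independently with probability $\frac12(1-(1-2p)^{2^m})$, so the measured word is within distance $1/20$ of uniform. The other measurements carry no information about it. Every decoder then gets the parity wrong with probability at least $0.45$.

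\item Up to a logarithm, Theorem~\ref{thm:ent} shows that an arbitrary computation needs no more blocks than a memory with the same number of locations. For heralded noise, Theorem~\ref{thm:main} shows this up to a constant, and both placement and decoding take polynomial time.

\item For local stochastic noise we use a minimum-weight decoder. Like the decoder in the theorem of \cite{zhou}, it is not known to be efficient. In Theorem~\ref{thm:ent} we claim efficiency for neither the placement nor the decoder. That theorem counts blocks on the data; each encoded state it uses costs polynomially many gates, including lower-level corrections.

\item The savings are in gates, ancillas and measurements, not in depth. The constants are not optimized, and the bounds become useful only at very small $p$. We make no numerical claim for present hardware.
\end{itemize}

\section{Conclusion}

We have turned error tracing into a method with a proof of fault tolerance and a bound on the number of blocks that holds for every circuit. The traced quantity is what the earlier blocks leave unknown, so that a block on one wire is credited for its effect on all the others. This gives $O(\sqrt p)$ blocks per location for surface and colour codes under local stochastic noise, the optimal $O(p)$ under heralded noise, and $O(p\log(1/p))$ under independent noise with codes of linear distance.

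It remains open whether the square root is needed for local stochastic noise, and whether the logarithm is needed for independent noise. It is also open whether the same savings can be reached with an efficient decoder when faults are not heralded.

\end{document}
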